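\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\floatname{algorithm}{Mediator}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Med}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{The Amazon's Share:\\ A Short Proof that Threshold Mediators Are Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradwohl and Tennenholtz showed that when two firms with jointly complete information compete against a fully informed rival, an Amazon, a threshold rule is an optimal way for them to share data. We give a short proof of this theorem. It replaces their linear program and its five supporting lemmas by one fact: the Amazon earns at least as much as either firm, with equality exactly when that firm always predicts correctly. The same fact determines when sharing is feasible and what every optimal scheme must look like. Without jointly complete information, the argument shows that threshold rules obtain $3/5$ of the maximal welfare. This factor is tight, and corrects the $3/4$ stated in the arXiv version of their paper.
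\end{abstract}

\section{Introduction}

Two small firms that face a much better informed rival have a reason to pool their data. They also have a reason not to, since each is the other's competitor. Gradwohl and Tennenholtz~\cite{GT}, henceforth GT, model this tension as a game in which firms try to offer a consumer the good he wants, and a mediator decides what each firm learns. Their main theorem says that the best mediator is a threshold rule: one firm is told everything, and a coin decides whether the other is told everything or nothing new. This paper explains that theorem by looking at the profit of the rival, the Amazon.

An example shows the idea. There are five equally likely types of consumer, and type $k$ wants good $k$. Firm 1 can tell all types apart except 4 and 5. Firm 2 learns only whether the type is 5, and the Amazon learns the type. A unit of profit is split equally among those who offer the correct good. Without sharing, it is an equilibrium for each firm to offer the lowest-numbered good that she considers possible. Firm 1 then earns $11/30$ and firm 2 earns $5/30$.

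Full sharing would give each firm $10/30$, so firm 1 would refuse it. How much can the two earn together under a scheme that she accepts? She must get at least $11/30$. But whenever she offers the correct good, so does the Amazon. Thus the Amazon also gets at least $11/30$, and at most $19/30$ is left for the firms. To reach this bound, always tell firm 1 the correct good, so that she earns exactly what the Amazon earns, and tell firm 2 just often enough to bring that amount down to $11/30$. Telling her with probability $2/3$ does this, and raises her own profit to $8/30$. The proof of the general theorem is the same.

\subsection{Contribution}

The main result we reprove is GT's Theorem~4, the optimality of their threshold mediator against an Amazon. We prove it together with its two companions: their Theorem~3, on the base values for which an acceptable mediator exists, and their Theorem~5, on the form of all optimal mediators. The hypotheses and the mediator are unchanged. (Throughout, statements and numbering of GT refer to the arXiv version.)

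GT's proofs of these three theorems use a linear program in three variables and five lemmas, their Lemmas~2--6. They find the optimal solutions of the program by three perturbation arguments and compute its value. To characterize feasibility, they compare a given mediator with a hypothetical game in which one firm has more information. None of these steps is needed here. The bound on welfare, its equality case, and both feasibility conditions come from Lemma~\ref{lem:share}, whose proof takes three sentences. Incentive compatibility is checked in Lemma~\ref{lem:ic} by showing the firms the mediator's coin. We use no result of GT.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:complete} treats jointly complete information, first without an Amazon and then with one. Section~\ref{sec:general}, which the main proof does not use, drops that assumption. There GT state that a threshold mediator obtains $3/4$ of the maximal welfare. We give a counterexample with four consumer types, and prove that the correct factor is $3/5$. Section~\ref{sec:conclusion} concludes.

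\subsection{Related Literature}

The closest work is GT's paper, which contains the only earlier proof that we know of. The model, the mediators, and the optimality results reproved below are theirs. Two steps of our proof also start from their ideas. They note that the Amazon earns at least $1/3$, and Lemma~\ref{lem:share} sharpens this by comparing her with each firm. In the game without an Amazon, they bound a firm's utility from below by letting her ignore the mediator, and we apply that deviation with an Amazon as well. In terms of their linear program, our welfare bound is an instance of weak duality.

Our incentive argument uses a standard principle of mediated games, that a player with more information has more deviations; see Myerson~\cite{My} and Bergemann and Morris~\cite{BM}.

Later papers study data sharing between competitors in other models \cite{GT2,TK,GGT}. Most recently, Colin-Mourre, Garrido-Lucero, and Loiseau~\cite{CGL} consider firms that exchange training data, and show that the Pareto-optimal contracts are those in which some firm receives all the data. That conclusion resembles Theorem~\ref{thm:structure}, but concerns a different game.

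\section{Model and Preliminaries}\label{sec:model}

We recall GT's model. A consumer's type $\omega$ is drawn from a finite set $\Omega$ according to a common prior, and types of probability zero are discarded. Type $\omega$ wants the good $g_\omega\in G$. Each firm $k\in\{1,2\}$ has a partition of $\Omega$ and observes the cell $P_k(\omega)$ that contains $\omega$. The firms have \emph{jointly complete information} if $P_1(\omega)\cap P_2(\omega)=\{\omega\}$ for every $\omega$. There may also be an Amazon, player 0, who observes $\omega$.

The players simultaneously offer one good each. A player is \emph{correct} if she offers $g_\omega$. The correct players split one unit of utility equally, and the others get nothing. Being correct is dominant for the Amazon, so we take her to be always correct.

A \emph{mediator} observes $P_1(\omega)$ and $P_2(\omega)$ and, possibly at random, privately recommends a good to each firm. Write $U_k$ for the expected utility of player $k$ when both firms obey, and $W=U_1+U_2$ for the \emph{welfare}. Each firm has a \emph{base value} $v_k$, which she gets if the mediator is not used. We label the firms so that
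\[
v_1\ge v_2 .
\]

\paragraph{Requirements on a mediator} A mediator is
\begin{itemize}
\item \emph{individually rational} (IR) if $U_1\ge v_1$ and $U_2\ge v_2$;
\item \emph{incentive compatible} (IC) if obedience is a Bayesian Nash equilibrium, each firm seeing her own cell and her own recommendation;
\item \emph{optimal} if no IR, IC mediator has higher welfare;
\item \emph{fully revealing} to firm $k$ if it always recommends $g_\omega$ to her.
\end{itemize}

The proofs rest on the following two facts.

\begin{lemma}[The Amazon's share]\label{lem:share}
With an Amazon, every mediator satisfies
\[
U_0+U_1+U_2=1\qquad\text{and}\qquad U_0\ge U_k\quad(k=1,2).
\]
Moreover, $U_0=U_k$ if and only if the mediator is fully revealing to firm $k$.
\end{lemma}

\begin{proof}
The Amazon is always correct, so the whole unit is always paid out. When firm $k$ is correct she gets the same share as the Amazon, and otherwise she gets strictly less. Take expectations.
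\end{proof}

\begin{observation}\label{obs:show}
If obedience is a best response for a firm who is shown some extra information, then it is a best response without that information.
\end{observation}

Indeed, withholding the information only removes some of her deviations.

\section{Jointly Complete Information}\label{sec:complete}

In this section the mediator can identify $\omega$. Let $s(\omega)$ be firm 2's best guess: a good, depending only on $P_2(\omega)$, that is most likely to be correct given $P_2(\omega)$. Let $\alpha=\Pr[s(\omega)=g_\omega]$. GT's mediators, with and without an Amazon, belong to the following family, indexed by $p\in[0,1]$.

\begin{algorithm}[H]
\caption{The threshold mediator $\Med_p$}\label{med:threshold}
\begin{algorithmic}[1]
\State Toss a coin, independent of $\omega$, that lands heads with probability $p$.
\If{heads} \Return $(g_\omega,g_\omega)$ \Comment{Both firms get all the data}
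\Else\ \Return $(g_\omega,s(\omega))$ \Comment{Only firm 1 does}
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:ic}
For every $p$, the mediator $\Med_p$ is IC, with or without an Amazon.
\end{lemma}

\begin{proof}
Firm 1 is always told the correct good, and cannot do better than to offer it. Firm 2 therefore faces only correct opponents, so she simply maximizes her probability of being correct. Show her the coin. On heads her recommendation is correct. On tails she knows only $P_2(\omega)$, and her recommendation is her best guess. Now apply Observation~\ref{obs:show}.
\end{proof}

\subsection{Without an Amazon}

We start with the easier setting, GT's Theorems~1 and~2. The argument here is essentially theirs.

\begin{theorem}\label{thm:noA}
Without an Amazon, an IR, IC mediator exists if and only if $v_1+v_2\le1$ and $v_1\le 1-\alpha/2$. In that case $\Med_p$ is IR, IC, and optimal, where $p=1$ if $v_1\le 1/2$, and $p=(2-2v_1-\alpha)/(1-\alpha)$ otherwise.
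\end{theorem}

\begin{proof}
Every mediator has $U_1+U_2\le1$. IC implies $U_2\ge\alpha/2$, since firm 2 could always offer $s(\omega)$. Together with IR, this gives both conditions.

Conversely, $\Med_p$ is IC by Lemma~\ref{lem:ic}. It has the largest possible welfare, $W=1$, and $U_1=\frac12+\frac12(1-p)(1-\alpha)$. If $v_1\le1/2$, then $p=1$ and both firms get $1/2\ge v_1\ge v_2$. Otherwise $0<2v_1-1\le1-\alpha$, so $1-p=(2v_1-1)/(1-\alpha)$ lies in $(0,1]$. Then $U_1=v_1$ and $U_2=1-v_1\ge v_2$.
\end{proof}

\subsection{Against an Amazon}

We now come to GT's Theorems~3, 4, and~5, in that order.

\subsubsection{Which base values can be met?}

Call $v=(v_1,v_2)$ \emph{feasible} if
\begin{equation}\label{eq:feasible}
v_2\le 1-2v_1\qquad\text{and}\qquad v_1\le\frac12-\frac{\alpha}{6}.
\end{equation}
These are GT's conditions. They write the last bound as firm 1's utility when she is always correct and firm 2 offers $s(\omega)$, which is $\alpha/3+(1-\alpha)/2=1/2-\alpha/6$.

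\begin{theorem}\label{thm:necessary}
If an IR, IC mediator exists, then $v$ is feasible.
\end{theorem}

\begin{proof}
By IR and Lemma~\ref{lem:share}, $2v_1+U_2\le U_0+U_1+U_2=1$. IR gives $U_2\ge v_2$. IC gives $U_2\ge\alpha/3$, since firm 2 could always offer $s(\omega)$. Substituting these two bounds yields \eqref{eq:feasible}.
\end{proof}

\subsubsection{The threshold mediator is optimal}

Put $t=\max\{v_1,1/3\}$. The next theorem is the main result.

\begin{theorem}\label{thm:main}
Let $v$ be feasible. Set $p=1$ if $v_1\le1/3$, and $p=(3-6v_1-\alpha)/(1-\alpha)$ otherwise. Then $\Med_p$ is IR, IC, and optimal. Its welfare is $1-t$, and no IR mediator, whether IC or not, has more.
\end{theorem}

\begin{proof}
Take any IR mediator. By Lemma~\ref{lem:share}, $U_0$ is the largest of three numbers that sum to 1, so $U_0\ge1/3$ and $U_0\ge U_1\ge v_1$. Hence $W=1-U_0\le1-t$.

Now consider $\Med_p$. Firm 1 gets $1/3$ when firm 2 is correct and $1/2$ when she is not, so
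\[
U_1=\frac13+\frac{(1-p)(1-\alpha)}{6}.
\]
If $v_1\le1/3$, then $p=1$ and $U_1=t$. Otherwise \eqref{eq:feasible} gives $0<6v_1-2\le1-\alpha$, so $1-p=(6v_1-2)/(1-\alpha)$ lies in $(0,1]$, and again $U_1=t$. Since firm 1 is always correct, Lemma~\ref{lem:share} gives $U_0=t$. Thus $W=1-t$ and $U_2=1-2t$. The latter is at least $v_2$: by \eqref{eq:feasible} if $t=v_1$, and by $v_2\le v_1\le 1/3$ if $t=1/3$. So $\Med_p$ is IR, and it is IC by Lemma~\ref{lem:ic}.
\end{proof}

The equality case of Lemma~\ref{lem:share} describes the other optimal mediators.

\begin{theorem}\label{thm:structure}
Let $v$ be feasible, and let $\Med$ be an optimal IR mediator. If $v_1\le1/3$, then $\Med$ is fully revealing to both firms. If $v_1>1/3$, then $\Med$ is fully revealing to firm 1, and $U_1=v_1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, $W=1-t$, and so $U_0=t$. If $t=1/3$, then $U_1,U_2\le U_0$ forces $U_0=U_1=U_2$. If $t=v_1$, then $v_1\le U_1\le U_0=v_1$. In either case, apply the last sentence of Lemma~\ref{lem:share}.
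\end{proof}

\section{No Jointly Complete Information}\label{sec:general}

Keep the Amazon, but suppose that the mediator learns only the \emph{segment} $S=P_1(\omega)\cap P_2(\omega)$, which may contain several types. Following GT, let $g_S^1$ and $g_S^2$ be the two goods most likely to be correct given $S$, with conditional probabilities $\phi_S^1\ge\phi_S^2$. Let $\phi^k=E[\phi_S^k]$, and let $\OPT$ be the maximal welfare of any mediator, with no IR or IC constraint.

Given $S$, the recommendations are independent of $\omega$. So a firm whose good has conditional probability $\phi$ earns $\phi/3$ if the other firm offers the same good, and $\phi/2$ otherwise. Therefore
\begin{equation}\label{eq:opt}
\OPT=E\left[\max\left\{\tfrac23\phi_S^1,\ \tfrac12(\phi_S^1+\phi_S^2)\right\}\right].
\end{equation}
Call $S$ \emph{flat} if $\phi_S^1\le\frac32\phi_S^2$, and \emph{peaked} otherwise.

\subsection{An Optimal Mediator for Flat Segments}

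For completeness, we include GT's Theorem~6, with essentially their proof.

\begin{theorem}\label{thm:flat}
Suppose all segments are flat, $v_1\le\phi^1/2$, and $v_1+v_2\le(\phi^1+\phi^2)/2$. Recommend $(g_S^1,g_S^2)$ with probability $p$ and $(g_S^2,g_S^1)$ otherwise, with $p$ chosen so that $U_1=\max\{v_1,\phi^2/2\}$. This mediator is IR and IC, and has $W=\OPT$.
\end{theorem}

\begin{proof}
Such a $p$ exists because $U_1=p\phi^1/2+(1-p)\phi^2/2$. The welfare is $(\phi^1+\phi^2)/2$, which is $\OPT$ by \eqref{eq:opt}. If $U_1=v_1$, then $U_2=W-v_1\ge v_2$. Otherwise $U_2=\phi^1/2\ge v_1\ge v_2$.

For IC, show both firms the segment and the coin. The firm told $g_S^1$ earns $\phi_S^1/2$, the most possible. The other earns $\phi_S^2/2$. She would earn $\phi_S^1/3\le\phi_S^2/2$ from $g_S^1$, and at most $\phi_S^2/2$ from any other good. Apply Observation~\ref{obs:show}.
\end{proof}

\subsection{An Approximately Optimal Mediator for Peaked Segments}

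Modify Mediator~\ref{med:threshold} as GT do. Replace $g_\omega$ by $g_S^1$, and let $s(\omega)$ be a best response of firm 2, knowing only $P_2(\omega)$, to a firm 1 who always offers $g_S^1$. Let $\alpha_1$ be firm 1's utility under $\Med_0$, and note that $\phi^1/3\le\alpha_1\le\phi^1/2$.

\begin{theorem}\label{thm:peaked}
Suppose all segments are peaked, $v_1\le\alpha_1$, and $v_2\le\phi^1-2v_1$. Set $p=1$ if $v_1\le\phi^1/3$, and $p=(\alpha_1-v_1)/(\alpha_1-\phi^1/3)$ otherwise. Then $\Med_p$ is IR and IC, and $W\ge\frac35\OPT$. If $\phi_S^1\ge3\phi_S^2$ for every $S$, then $W\ge\frac34\OPT$.
\end{theorem}

GT's Theorem~7 assumes $v_2\le\phi^1/2-v_1$. This implies our condition on $v_2$, because $v_1\le\phi^1/2$.

\begin{proof}
A firm who is shown $S$ and the coin prefers $g_S^1$ whatever the other firm offers, since $\phi_S^1/3>\phi_S^2/2$. This covers firm 1, and firm 2 on heads. On tails, show firm 2 only the coin; then $s(\omega)$ is a best response by definition. Observation~\ref{obs:show} gives IC.

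Let $t=\max\{v_1,\phi^1/3\}$, so that $U_1=p\phi^1/3+(1-p)\alpha_1=t\le\phi^1/2$. Firm 1 is correct with probability $\phi^1$. On that event her share equals the Amazon's, and the three shares sum to 1. Hence $2U_1+U_2\ge\phi^1$. It follows that $U_2\ge\phi^1-2t\ge v_2$, as in Theorem~\ref{thm:main}, and that $W\ge\phi^1-t\ge\phi^1/2$.

Finally, $\phi_S^2<\frac23\phi_S^1$ and \eqref{eq:opt} give $\OPT\le\frac56\phi^1$. If $\phi_S^1\ge3\phi_S^2$ for every $S$, then \eqref{eq:opt} gives $\OPT=\frac23\phi^1$.
\end{proof}

GT's Theorem~7 claims the factor $3/4$ for all peaked segments. In the case $\phi_S^2\ge\phi_S^1/3$, the estimate in their proof uses this inequality in the opposite direction. The following example shows that no IR, IC mediator can guarantee more than $3/5$, even under their hypotheses.

\begin{example}\label{ex:tight}
Fix $q\in(3/5,3/4)$ and $N\ge 1$. There are $N$ equally likely segments. Each contains two types, with conditional probabilities $q$ and $1-q$, and all $2N$ types want different goods. Firm 1 observes the segment and firm 2 observes nothing. All segments are peaked, $\phi^1=q$, and $\OPT=1/2$. Since $q/3>(1-q)/2$, the good $s(\omega)$ is $g_S^1$ for one fixed segment $S$, and so $\alpha_1=q/2-q/(6N)$. Take $v_1=\alpha_1$ and $v_2=0\le\phi^1/2-v_1$.

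Consider any IR, IC mediator. Firm 1 knows $S$ and strictly prefers $g_S^1$, so she is always told $g_S^1$. Firm 2 is never told $g_S^2$ in segment $S$. Otherwise she could profitably offer $g_S^1$ whenever told $g_S^2$: inside $S$ this earns $q/3$ instead of $(1-q)/2$, and outside $S$ both goods earn nothing. Thus firm 2 is correct only when firm 1 is, and so $2U_1+U_2=q$. By IR,
\[
\frac{W}{\OPT}=2(q-U_1)\le 2(q-v_1)=q\left(1+\frac1{3N}\right).
\]
For $N=2$ and $q=5/8$, this is $35/48<3/4$. As $N\to\infty$ and $q\to3/5$, it tends to $3/5$.
\end{example}

\subsection{Combining the Two Mediators}

GT deduce their Theorem~8 by treating the two kinds of segment separately. With the corrected factor, and with the hypotheses of both cases imposed, that deduction gives the following.

\begin{corollary}
Suppose $v$ satisfies the hypotheses of Theorem~\ref{thm:flat} in the game conditioned on a flat segment, and those of Theorem~\ref{thm:peaked} in the game conditioned on a peaked segment. (Ignore a kind that does not occur.) Run the mediator of the conditional game in which the realized segment lies. The resulting mediator is IR and IC, and has $W\ge\frac35\OPT$.
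\end{corollary}

\begin{proof}
Show both firms whether the segment is flat or peaked. Obedience is an equilibrium in each conditional game, so Observation~\ref{obs:show} gives IC. The quantities $U_1$, $U_2$, and $\OPT$ are averages of their conditional values with the same weights, which gives IR and the welfare bound.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

To maximize the firms' welfare is to minimize the Amazon's profit, and that profit is at least $1/3$ and at least the larger base value. Under jointly complete information, a threshold mediator holds the Amazon to exactly this bound, by making the firm with the larger base value her equal.

Lemma~\ref{lem:share} holds for any number $n$ of firms, and bounds the welfare of an IR mediator by $1-\max\{v_1,\dots,v_n,1/(n+1)\}$. We do not determine when an IR, IC mediator attains this bound for $n>2$. An answer would be a step toward the many-firm problem that GT pose.

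\begin{thebibliography}{9}

\bibitem{BM} D.~Bergemann and S.~Morris. Bayes correlated equilibrium and the comparison of information structures in games. \emph{Theoretical Economics}, 11(2):487--522, 2016.

\bibitem{CGL} M.~Colin-Mourre, F.~Garrido-Lucero, and P.~Loiseau. Pareto-optimal and strategyproof data-sharing between competitors. arXiv:2611.26108, 2026.

\bibitem{GGT} Y.~Gafni, R.~Gradwohl, and M.~Tennenholtz. Prediction-sharing during training and inference. arXiv:2403.17515, 2024.

\bibitem{GT} R.~Gradwohl and M.~Tennenholtz. Coopetition against an Amazon. arXiv:2005.10038. Journal version in \emph{Journal of Artificial Intelligence Research}, 76:1077--1116, 2023.

\bibitem{GT2} R.~Gradwohl and M.~Tennenholtz. Pareto-improving data-sharing. arXiv:2205.11295, 2022.

\bibitem{My} R.~B. Myerson. \emph{Game Theory: Analysis of Conflict}. Harvard University Press, 1991.

\bibitem{TK} N.~Tsoy and N.~Konstantinov. Strategic data sharing between competitors. In \emph{Advances in Neural Information Processing Systems}, 2023.

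\end{thebibliography}

\end{document}
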